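# Robust Vacuity with Two Occurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A specification is vacuous in a subformula if that subformula has no influence on the outcome of model-checking. Gurfinkel and Chechik gave a robust form of this notion, *bisimulation vacuity*, and proved that detecting it is EXPTIME-complete for CTL and 2EXPTIME-complete for CTL\*. Their lower bounds use unboundedly many occurrences of the subformula, whereas a single occurrence is no harder than model-checking.

We determine the complexity for every fixed model and every bound $k\ge2$ on the number of occurrences. For CTL the problem is always EXPTIME-complete. In fact, CTL satisfiability is EXPTIME-hard for formulas with one variable that occurs twice. For CTL\* the problem is EXPTIME-complete if the bisimulation quotient of the model is flat, and 2EXPTIME-complete otherwise. We also classify the problem by the path quantifiers above the occurrences, and find an intermediate case that is PSPACE-complete for CTL and EXPSPACE-complete for CTL\*.

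## 1 Introduction

A positive answer from a model-checker means little if part of the specification played no role in it. The usual example is $AG(\mathit{req}\Rightarrow AF\,\mathit{ack})$, which holds whenever no request is reachable. Beer et al. [2] and Kupferman and Vardi [14] showed how to detect such *vacuity* in one occurrence of a subformula.

Several occurrences, such as those of $p$ in $AG(AXp\lor AX\neg p)$, call for a semantic definition. Armoni et al. [1] gave one for linear time. Gurfinkel and Chechik [10] extended it to branching time: the subformula is replaced by a fresh proposition, which ranges over all labelings of all bisimilar models.

The main complexity theorem of [10] states that this problem is EXPTIME-complete for CTL and 2EXPTIME-complete for CTL\*. Its proof encodes an arbitrary satisfiability instance by many occurrences of one subformula. It leaves open whether a subformula with only a few occurrences is easier to handle.

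In this article, we settle this question for every fixed model. A model is *flat* if no state of its bisimulation quotient lies on two simple cycles. The middle row below is our main result. The other rows follow from [10].

| Occurrences | CTL, any model | CTL\*, flat model | CTL\*, non-flat model |
|---|---|---|---|
| one | as model-checking | as model-checking | as model-checking |
| **at most $k$, for any $k\ge2$** | **EXPTIME-complete** | **EXPTIME-complete** | **2EXPTIME-complete** |
| unbounded | EXPTIME-complete | 2EXPTIME-complete | 2EXPTIME-complete |

Thus two occurrences and one state suffice for the CTL lower bound. For the CTL\* lower bound, two occurrences and two states suffice, and one state does not.

We then consider path quantifiers. Vacuous satisfaction reduces to model-checking when all occurrences are universal [10]. We give the exact complexity when this is required of one polarity only, or of neither.

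Section 2 fixes the terminology. Section 3 proves the main result, and Section 4 treats path quantifiers. Section 5 discusses related work, and Section 6 concludes.

## 2 Background

This section recalls models, logics and vacuity, and introduces the game used in our lower bounds.

### 2.1 Models of Computation

A model $K$ is a finite Kripke structure with an initial state and a total transition relation. Vacuity is invariant under bisimulation, so we replace $K$ by the reachable part of its bisimulation quotient. Then $K$ is *flat* if each state lies on at most one simple cycle.

Every set of states of $K$ is definable in CTL [3]. We use such sets as atoms, at constant cost when $K$ is fixed. In the models that we construct, each state has its own proposition.

A *$K$-tree* is a tree whose nodes lie over states of $K$. The root lies over the initial state, and the children of a node over $s$ lie over exactly the successors of $s$, possibly with repetitions. These trees are the unwindings of the structures bisimilar to $K$. The unwinding of $K$ itself is $T(K)$.

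### 2.2 Temporal Logic

We use the standard CTL, CTL\* and LTL [8], with connectives $\neg,\land,\lor$, the Boolean constants, and operators $X$, $U$ and release $R$. The operators $F$, $G$ and $\Rightarrow$ are abbreviations. Occurrences are counted in the syntax tree. Passing to negation normal form (NNF) does not change their number.

### 2.3 Bisimulation Vacuity

Let $x$ be a fresh proposition. A formula $\theta$ is *feasible over $K$* if it holds in some $K$-tree labeled with $x$. Using finite structures instead gives the same notion, because the bisimulation class of $K$ is CTL-definable [3] and CTL\* has the finite model property [8].

**Definition 2.1** [10]. Let $\psi$ be a state subformula of $\varphi$. Then $\varphi$ is *satisfied $\psi$-vacuously* in $K$ if $\neg\varphi[\psi\leftarrow x]$ is infeasible over $K$. It *fails $\psi$-vacuously* if $\varphi[\psi\leftarrow x]$ is infeasible. It is *$\psi$-vacuous* in either case.

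Our lower bounds construct formulas $\theta$ with $K\not\models\theta[x\leftarrow\mathit{false}]$. Choose any $\psi$ that does not occur in $\theta$, and put $\varphi=\neg\theta[x\leftarrow\psi]$. Then $\varphi$ does not fail vacuously, and it is satisfied vacuously iff $\theta$ is infeasible. The complexity classes involved are closed under complement, so it suffices to study feasibility. Feasibility is in EXPTIME for CTL and in 2EXPTIME for CTL\* [10, Theorem 4.1 and its proof].

For upper bounds, let $\theta$ be in NNF. A *label* is a set of state subformulas of $\theta$. It is *consistent at $s$* if:

- its $x$-free literals are exactly those true in $s$;
- it does not contain both $x$ and $\neg x$;
- it contains both parts of each of its conjunctions, and a part of each of its disjunctions.

We evaluate a path formula on a sequence of labels by treating its maximal state subformulas as propositions. A consistent labeling of a $K$-tree is *sound* if, whenever $E\chi$ (respectively $A\chi$) labels a node, some (respectively every) path from that node satisfies $\chi$. By induction on formulas, $\theta$ is feasible iff it labels the root in some sound labeling.

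### 2.4 Tile Games

A *tile game* consists of a set $T=T_0\cup T_1$ of tiles, relations $H,V\subseteq T^2$, and a number $n\ge2$ in unary. In round $i$, Spoiler chooses $\gamma\in\{0,1\}$ and Builder chooses $t_i\in T_\gamma$. Builder wins if the resulting infinite sequence is *valid*, that is, $(t_i,t_{i+1})\in H$ and $(t_i,t_{i+n})\in V$ for all $i$. This is a variant of Chlebus's games [5] without an initial row.

**Lemma 2.2.** *(a) Deciding whether Builder wins is EXPTIME-hard, even if $T_0\cap T_1=\emptyset$. (b) Deciding whether some valid sequence starts with a given tile is PSPACE-hard.*

*Proof.* (a) Take an alternating polynomial-space machine [4] that always halts, uses $n-1$ cells on the given input, and has two transitions at each universal configuration. Let accepting configurations repeat forever, and let rejecting ones have no successor.

Tiles carry column numbers $0,\dots,n-1$, which $H$ advances cyclically. Column 0 has two tiles, *continue* in $T_0$ and *restart* in $T_1$.

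After *restart*, $H$ forces a row spelling the initial configuration, and $V$ allows this row below any other. After *continue*, the row describes one step of the machine. Each tile records the old and new contents of a cell, and any passage of the head, with its state, across the cell's borders. The relation $H$ matches these passages, and $V$ matches the contents. A tile executing transition $\gamma$ of a universal configuration lies only in $T_\gamma$. All remaining tiles lie in both sets.

If the machine accepts, Builder begins with the initial row and follows an accepting strategy, restarting when required. Otherwise Spoiler forces one restart and then follows a rejecting strategy. Duplicating tiles makes $T_0$ and $T_1$ disjoint.

(b) Use a deterministic machine, start with *restart*, and let $V$ forbid further restarts. ∎

## 3 Complexity of Vacuity with Few Occurrences

In this section, we fix the model and bound the number of occurrences.

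**Theorem 3.1.** *Fix a model $K$ and a number $k\ge2$. Deciding whether $\varphi$ is $\psi$-vacuous in $K$, where $\psi$ occurs at most $k$ times, is*

1. *EXPTIME-complete for CTL;*
2. *2EXPTIME-complete for CTL\* if $K$ is not flat;*
3. *EXPTIME-complete for CTL\* if $K$ is flat.*

Membership in parts 1 and 2 is known, and hardness in part 3 follows from part 1. The three subsections prove the remaining claims.

### 3.1 Hardness for CTL

A formula whose only proposition is $x$ is feasible over $K$ iff it is satisfiable: take the synchronous product of its model with $K$. So the following theorem suffices for every $K$.

**Theorem 3.2.** *Satisfiability is EXPTIME-hard for formulas*
$$\theta=AG\;EX^f\,AF\,(P\,x\land N\,\neg x),$$
*where $P$ is a word over $\{AX,EX,EG\}$ and $N$ is a word over $\{AX,EX\}$.*

Write $\mathsf a,\mathsf e,\mathsf g$ for $AX,EX,EG$, and let $\beta=Px\land N\neg x$. An *instance* of a word replaces each $\mathsf g$ by some $\mathsf e^j$ with $j\ge0$. A formula $Wx$ implies each of its instances. Positions in words are counted from 0.

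We begin with an example. The formula $\mathsf{ea}\,x\land\mathsf{ae}\,\neg x$ is unsatisfiable, since one path can follow both witnesses. The formula $\mathsf{ea}\,x\land\mathsf{ea}\,\neg x$ is satisfiable, since its witnesses can separate. In general:

> $(*)$ If $W$ and $W'$ have instances of equal length with no common $\mathsf e$-position, then $Wx\land W'\neg x$ is unsatisfiable.

We use this both to forbid chosen distances between occurrences of $\beta$ and to impose a deadline on $AF\beta$. The times at which $\beta$ holds will then spell a play of a tile game.

*Proof of Theorem 3.2.* Fix a tile game with $T_0\cap T_1=\emptyset$.

**Encoding plays by distances.** The *symbols* are $\kappa_0,\dots,\kappa_3$, of phases $0,\dots,3$, and $(t,4),(t,5)$ for $t\in T$, of phases 4 and 5. Round $i$ is represented by the group
$$\kappa_0\ \kappa_1\ \kappa_2\ \kappa_3\ (t_{i-1},4)\ (t_i,5).$$
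A pair $(\sigma,\sigma')$ is *admissible at distance $j\ge1$* if the phase of $\sigma'$ exceeds that of $\sigma$ by $j$ modulo 6, and any applicable requirement below holds.

| $j$ | pair | requirement |
|---|---|---|
| $5$ | $(t,5),(t',4)$ | $t=t'$ |
| $1$ | $(t,4),(t',5)$ | $(t,t')\in H$ |
| $6n-5$ | $(t,4),(t',5)$ | $(t,t')\in V$ |
| $5-\gamma$, for $\gamma\in\{0,1\}$ | $\kappa_\gamma,(t,5)$ | $t\in T_\gamma$ |

Number the symbols $1,\dots,r$. Put $h(i)=i+Qi^2+Q^2i^3$, where $Q=3r^3+1$. A sum of three values of $h$ determines the first three power sums of the arguments, and hence their multiset. In particular, a nonzero difference $h(\sigma')-h(\sigma)$ determines the pair. Set
$$\varepsilon=1+\max h,\qquad f=700n\varepsilon,\qquad w=f^2,\qquad M=10w,\qquad m=11w,$$
$$z=6nM,\qquad B=z+2w,\qquad L=B+3z=24nM+2w,$$
$$c=3M+w,\qquad d=M+h(\kappa_1)-h(\kappa_0).$$
A number $\delta\in[1,z]$ is *allowed* if $\delta=jM+h(\sigma')-h(\sigma)$ for a pair admissible at distance $j$. Otherwise it is *forbidden*. Since $2\varepsilon<M$, an allowed $\delta$ determines $j$.

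**The formula.** Let $\mu_\delta=\mathsf a$ if $\delta$ is forbidden, and $\mu_\delta=\mathsf e$ otherwise. Let $P_0$ have length $L$, with $\mathsf e$ at positions $c$ and $c+d$ and $\mathsf a$ elsewhere. Note that $c+d<B$. Define
$$D=(\mathsf a^{f-1}\mathsf e)^{(B+m)/f},$$
$$P=P_0\ \mathsf e\ \mathsf a^z\ (\mathsf{ga})^w\ D\ \mathsf g\ \mathsf a^{3z}\ \mathsf g,\qquad N=\mathsf a^B\ \mathsf e^{2z}\ \mu_z\cdots\mu_1\ \mathsf a^q,$$
where $q$ makes $N$ one letter shorter than the shortest instance of $P$. The formula $\theta$ has polynomial size, and it is false when $x$ is false everywhere.

**If Builder wins, then $\theta$ is satisfiable.** Take the full tree with directions $\mathrm F,\mathrm N,\mathrm P,0,1$. Step $\tau$ of a path leads from depth $\tau$ to depth $\tau+1$.

An *$N$-run* is a finite path of length $|N|$ that takes direction $\mathrm N$ at the $\mathsf e$-positions of $N$. A *$P$-run* follows an instance of $P$ in the same way. It takes direction 1 at position $c$, direction 0 at position $c+d$, and direction $\mathrm P$ at the other $\mathsf e$-positions.

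Along each path from the root, generate the groups of a play, starting after one arbitrary round. *Schedule* the $i$th symbol $\sigma_i$, for $i\ge0$, at depth $iM+h(\sigma_i)$. In each group, consider the step $c$ after $\kappa_1$, which is also the step $c+d$ after $\kappa_0$. Spoiler's bit is 0 if this step has direction 0, and 1 otherwise. Builder's strategy then supplies the new tile. The step precedes every depth at which this tile could be scheduled, so the schedule is well defined on the tree.

A scheduled node *fires* if the preceding $m$ steps include $f$ consecutive $\mathrm F$-steps. Make $x$ true exactly at the ends of $P$-runs from firing nodes. Then $Px$ holds at every firing node. As $m\ge M+\varepsilon+f$, every continuation of $\mathrm F^f$ meets a firing node. It remains to show that $N\neg x$ holds at firing nodes.

Otherwise a $P$-run and an $N$-run from firing nodes end at the same node. They lie on one path and have no common $\mathsf e$-step. Let them start at times 0 and $\delta$. The choice of $q$ gives $\delta\ge1$.

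Suppose $\delta\le3z$. The $\mathsf e$ at position $L$ of $P$ meets position $B+3z-\delta$ of $N$, which must be an $\mathsf a$. So $\delta\le z$, and $\delta$ is forbidden. The play is valid, so the two scheduled symbols can violate only the last row of the table. But a $P$-run from $\kappa_\gamma$ makes Spoiler's bit equal to $\gamma$, and that row holds too. This is a contradiction.

Suppose $\delta>3z$. The factor $\mathsf e^{2z}$ of $N$ lies within a stretch of $\mathsf a$'s of the $P$-run after position $L$. Apart from $\mathsf a^{3z}$, these stretches have length at most $z+w+f<2z$. Hence $\mathsf a^{3z}$ starts at a time in $[\delta+B-z,\ \delta+B]$. Since $B\ge z$ and $|D|=B+m$, the instance of $D\mathsf g$ covers all steps in $[\delta-m,\delta)$. Any $f$ consecutive steps there include a $\mathrm P$-step. So the node at time $\delta$ does not fire, again a contradiction.

**If $\theta$ is satisfiable, then Builder wins.** We construct a path in a model of $\theta$, carrying formulas along it. A leading $\mathsf a$ is consumed by any step. A leading $\mathsf e$ must be *served*, by stepping to a witness. A leading $\mathsf g$ can be dropped, or kept by stepping along its witness path.

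A *mark* is a time at which $\beta$ holds. Each mark starts a copy of $Px$, called its *thread*. The thread is *alive* as long as its $\mathsf e$'s at positions $c$, $c+d$ and $L$ have been served when due.

*Claim 1. No mark occurs at a forbidden distance $\delta$ after a mark whose thread is alive.*

At the later mark, instantiate the rest of $P$ with $\mathsf e^{\delta-1}$ for the last $\mathsf g$, and with the empty word for the others. This instance has length $|N|$. Its only $\mathsf e$ in positions $[B,B+3z)$ meets $\mu_\delta=\mathsf a$. This contradicts $(*)$.

Let $\Delta=D\,\mathsf g\,\mathsf a^{3z}\mathsf g\,x$.

*Claim 2. Suppose that $\Delta$ and $AF\beta$ hold now, and that we serve the $\mathsf e$'s of $D$ and then keep the following $\mathsf g$. Then a mark occurs in fewer than $m$ steps.*

Some mark occurs, by $AF\beta$. If it takes at least $m$ steps, the remaining suffix $D'$ of $D$ has length at most $B$. The instance $D'\mathsf e^{B-|D'|}\mathsf a^{3z}\mathsf e^q$ and the word $N$ then contradict $(*)$.

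To keep $\Delta$ available, we carry a *reserve* $\Gamma_j=(\mathsf{ga})^j\Delta$ with $1\le j\le w$. Serving the reserve preserves $\Gamma_j$. Any other step leaves us with $\Gamma_{j-1}$. Moreover, $\Gamma_j$ implies that $\Delta$ holds $j$ steps later on every path.

To start, reach a mark and follow its thread until $\Gamma_w$ holds. Serve $\mathsf e^fAF\beta$, which holds everywhere, and then serve the reserve until a mark $\tau_0$ occurs. *Stage $i$* runs from $\tau_i$ to the next mark $\tau_{i+1}$, by these rules:

1. In the first $3w$ steps, serve the $\mathsf e$'s at positions $c,c+d,L$ of the live threads of $\tau_0,\dots,\tau_i$ as they fall due.
2. In the next $f$ steps, serve $\mathsf e^fAF\beta$.
3. The reserve makes $\Delta$ true within $w$ further steps. From then on, act as in Claim 2.
4. Spend every unused step on the reserve. Replace the reserve whenever a live thread reaches $\Gamma_w$.

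We check by induction that these rules can be followed. By Claim 2, stage $i$ lasts fewer than $3w+f+w+m\le16w$ steps. Thread $i$ is still alive at its end. So, by Claim 1, the gap $\tau_{i+1}-\tau_i$ is allowed and differs from $M$ by less than $\varepsilon$.

Since $30n\varepsilon<w/2$, the three $\mathsf e$'s of thread $i$ fall in stages $i+3$, $i+4$ and $i+24n$. Their offsets in these stages are within $w/2$ of $w$, $w$ and $2w$. Hence two of them fall on the same step exactly when they belong to consecutive marks with gap $d$. In such a *collision* we serve either thread and lose the other. No thread is lost in any other way, and thread $i$ is always alive at $\tau_{i+3}$.

The distance $2d$ is forbidden, by the property of $h$. So among any three consecutive threads, one survives, and it reaches $\Gamma_w$ after $30n$ stages. Each stage spends at most $3+f+16f\le20f$ steps away from the reserve. Before it is replaced, the reserve therefore loses at most $f+20f(30n+4)<w$ from its index. This completes the induction.

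We now decode the marks. Write
$$\tau_{i+1}-\tau_i=M+h(\sigma_i')-h(\sigma_i),$$
where $\sigma_i,\sigma_i'$ have phases $p_i,p_i+1$. The distance $\tau_{i+2}-\tau_i$ is allowed, so for some symbols $\nu,\nu'$ we have the multiset equality
$$\{\sigma_i',\sigma_{i+1}',\nu\}=\{\sigma_i,\sigma_{i+1},\nu'\}.$$
It follows that $\sigma_i'=\sigma_{i+1}$ or $\sigma_{i+1}'=\sigma_i$. Accordingly, $p_{i+1}=p_i+1$ or $p_{i+1}=p_i-1$.

The sign cannot change. Indeed, $\tau_{i+3}-\tau_i$ is allowed, so the multisets of the three primed and the three unprimed symbols share at least two elements. If $p_{i+2}=p_i$, their phases are $p_i+1,p_i+1,p_{i+1}+1$ and $p_i,p_i,p_{i+1}$, and they share at most one.

Suppose the phases decrease. Then $\tau_i=iM-h(\sigma_i')$ up to a constant. Take $i\ge1$ with $\sigma'_i=(t,5)$. Its thread is in no collision, and $\sigma'_{i+4}=\kappa_1$ and $\sigma'_{i+5}=\kappa_0$. By Claim 1, $(\kappa_\gamma,(t,5))$ is admissible at distance $5-\gamma$ for both values of $\gamma$. This contradicts $T_0\cap T_1=\emptyset$.

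So the phases increase, and $\tau_i=iM+h(\sigma_i)$ up to a constant. Each complete group has one collision. It involves $\kappa_0$ and $\kappa_1$, and it occurs in the stage that ends with the group's last mark. When Spoiler plays $\gamma$, Builder serves the thread of $\kappa_\gamma$ and answers with the tile of that last mark. By Claim 1 and the table, this tile lies in $T_\gamma$ and the sequence is valid. ∎

### 3.2 Hardness for CTL\* on Non-Flat Models

A non-flat model can spell arbitrary words. We let a path propose the outputs of a reactive system, and use the two occurrences of $x$ to detect a wrong proposal.

**Proposition 3.3.** *Over every fixed non-flat $K$, feasibility is 2EXPTIME-hard for formulas $A\chi$, where $\chi$ is an LTL formula over state sets and $x$, and $x$ occurs twice.*

*Proof.* Choose a strongly connected component with a state on two simple cycles, and a shortest cycle in it. This cycle has no chords, so the component has a state $b$ outside it. Fix a state $s$ on the cycle. Let $R_j$ be the walk that goes from $b$ to $s$ by a shortest path, goes around the cycle $j$ times, and returns to $b$ by a shortest path. These walks have distinct lengths and meet $b$ only at their ends.

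Encode a valuation $(a_1,\dots,a_r)\in\{0,1\}^r$ by $R_{2+a_1}R_{4+a_2}\cdots R_{2r+a_r}$. A path is *regular* if it consists of a fixed shortest path to $b$, followed by such encodings. The statement "$R_j$ starts here" has an LTL formula of size $O(j+1)$. Hence regularity has a formula $\mathit{reg}$ of polynomial size.

An LTL formula $\xi$ over $r$ variables translates in polynomial time to a formula $\hat\xi$ that holds on a regular path iff the encoded word satisfies $\xi$. To obtain it, relativize the temporal operators to the positions where encodings start, and read each variable from its next code.

We reduce from LTL realizability, which is 2EXPTIME-hard [18]. In each round an environment sets the input variables, and then a system sets the outputs. The question is whether the system can enforce $\xi$. List the inputs first. By adding an output, assume that $\xi$ requires some output to be true initially. Let $o_a$ say that the code of an output with value $a$ starts here, and put
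$$\theta=A\big(\neg\mathit{reg}\lor\hat\xi\lor F(o_0\land x)\lor F(o_1\land\neg x)\big).$$

Given a winning strategy, label each node of $T(K)$ at which an output is due with the value that the strategy prescribes. A regular path either deviates from these values or satisfies $\hat\xi$. So $\theta$ holds.

Conversely, in a $K$-tree satisfying $\theta$, the system follows the codes of the play and reads each output from $x$. The resulting path is regular and falsifies both $F$-formulas, so it satisfies $\hat\xi$.

Finally, our assumption on $\xi$ gives $K\not\models\theta[x\leftarrow\mathit{false}]$. ∎

### 3.3 Membership for CTL\* on Flat Models

We show that on a flat model, a path formula with few unknown atoms has a deterministic automaton of only singly exponential size.

Call a deterministic automaton *small* if it has $2^{\mathrm{poly}(n)}$ states, each state carries a subset of $\mathrm{poly}(n)$ colors, and acceptance depends only on the colors seen infinitely often.

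**Lemma 3.4.** *Fix a flat $K$ and a number $k$. Let $\chi$ be an LTL formula in NNF of size $n$. Suppose that its atoms are state sets and additional* free *propositions, and that the latter occur at most $k$ times in total. A small automaton that decides $\chi$ on the labeled paths of $K$ can be built in time $2^{\mathrm{poly}(n)}$.*

*Proof.* A *guard* is a subformula without free propositions. The *type* of a labeled path is the set of subformulas that it satisfies, and its *guard type* is the set of guards among them. The type of $u\rho$ is determined by $u$ and the type of $\rho$.

We use the stuttering principle [6, 17]: an LTL formula of temporal depth at most $n$ has the same value on $uv^i\rho$ for all $i>n$. Every path of $K$ has the form $u_0v_1^{i_1}u_1\cdots v_r^\omega$, with finitely many choices of the words $u_j,v_j$. Hence there are only polynomially many guard types.

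Fix a simple cycle $v$ of length $\ell$, starting at a state $s$. A *lap word* is a labeling of a power of $v$.

*Finite stays on the cycle.* For lap words, let $u\sim u'$ if $u\rho$ and $u'\rho$ have the same type for every labeled path $\rho$ from $s$. This is a right congruence. We show that its index is $2^{\mathrm{poly}(n)}$.

Fix a lap word $y$ of $2n+2$ laps, and consider only those $\rho$ for which $y\rho$ has a given guard type. Number the positions of $uy\rho$ so that $y$ starts at 0. By stuttering, at positions below $(n+1)\ell$ every guard follows a fixed pattern of period $\ell$.

For a subformula $\eta$ of height $j$, put $d_\eta=(n-j)\ell$. Let $\rho\equiv_\eta\rho'$ if, for every lap word $u$, the values of $\eta$ on $uy\rho$ and $uy\rho'$ agree at all positions below $d_\eta$. Let $C(\eta)$ be the number of classes. We claim that
$$C(\eta)\le|\eta|^{k(\eta)},$$
where $k(\eta)$ counts the free occurrences in $\eta$. This follows by induction from four cases.

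- For a guard or a literal, $C(\eta)=1$.
- For $X$, $\land$ and $\lor$, $C(\eta)$ is at most the product of the values for the arguments.
- For an until or release of two non-guards $\eta_1,\eta_2$, the class is determined by their classes and the value of $\eta$ at $d_\eta$. So $C(\eta)\le2C(\eta_1)C(\eta_2)$. The factor 2 is absorbed because one argument has size at most $|\eta|/2$.
- For an until or release of a guard and a non-guard $\zeta$, consider its one-step expansion law. If the guard cuts off the recursion somewhere in the period, then $\eta$ is *local*: its value at $i$ is determined by $\zeta$ on $[i,i+\ell)$. So $C(\eta)\le C(\zeta)$. Otherwise the law is $\eta=\zeta\lor X\eta$ throughout, or $\eta=\zeta\land X\eta$ throughout. In the first case, all $\rho$ that make $\eta$ true at $d_\eta$ are equivalent, and for the others the class is determined by $\equiv_\zeta$. The second case is dual. So $C(\eta)\le C(\zeta)+1$.

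The $\sim$-class of $uy$ is therefore determined by $y$ and polynomially many bits. These are the values of $\eta$ at the start of $uy\rho$, for each $\eta$, each guard type, and one $\rho$ from each class. There are $2^{O(n)}$ words $y$ and $2^{O(n)}$ shorter lap words, which proves the bound.

To compute the classes, represent each by its action on the at most $2^n$ types of labeled paths from $s$, and append laps until no new class appears.

*Infinite stays on the cycle.* On labelings of $v^\omega$, the guards are periodic. An until or release of a guard and a non-guard $\zeta$ is thus local, constant, or equivalent to $F\zeta$ or $G\zeta$.

The nodes with two non-guard arguments cut the non-guard part of the syntax tree into at most $2k$ chains. In each chain, take the lowest node of the form $F\zeta$ or $G\zeta$, if there is one. By duality, let it be $F\zeta$. The formulas
$$\mathit{true},\quad F\zeta,\quad XF\zeta,\quad X^2F\zeta,\quad\dots,\quad GF\zeta,\quad\mathit{false}$$
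are linearly ordered by implication. Up to equivalence, they are closed under $X$ and under arbitrary conjunctions and disjunctions. So at each position of the period, every higher node of the chain is equivalent to one of them. The exponent of $X$ grows by at most $\ell$ per node.

Call a formula *essential* if it is one of these $F\zeta$ and $GF\zeta$, or one of their duals, or an until or release of two non-guards. There are $r\le5k$ essential formulas. Put $J=n\ell$. The value of any subformula at $i$ is determined by the letters and the essential formulas on $[i,i+J]$. Order the essential formulas as $\epsilon_1,\dots,\epsilon_r$, so that the arguments of each depend in this way only on later ones.

Consider a nondeterministic automaton that reads, at time $i$, the window of letters $[i,\,i+(r+1)J]$. Its state has $r$ bits, and bit $j$ guesses the value of $\epsilon_j$ at $i+jJ$. By downward induction on $j$, the window and bits $j,\dots,r$ determine $\epsilon_j$ on all of $[i,i+jJ]$, through its expansion law.

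The automaton checks this law at $i+jJ$ and imposes the usual Büchi condition for each until and release. The same induction shows that a run is accepting iff all its guesses are right. Its first transition can test any chosen subformula at position 0. The number of its states is bounded in terms of $k$, and remains so after determinization [20]. Adding a buffer for the window gives a small automaton for that subformula.

*Assembly.* The final automaton stores the prefix read so far, with the complete laps on each cycle replaced by their $\sim$-class. This takes polynomially many bits. On entering a cycle, it saves a copy of this description and starts the automata for an infinite stay, one for each subformula. Its colors are the bits of the saved copy and the colors of these automata.

Every path eventually stays on one cycle. The colors seen infinitely often then determine the description of the prefix and the type of the suffix, and hence the value of $\chi$. ∎

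**Proposition 3.5.** *For fixed flat $K$ and fixed $k$, feasibility of CTL\* formulas with at most $k$ occurrences of $x$ is in EXPTIME.*

*Proof.* Put $\theta$ in NNF, and replace its maximal $x$-free state subformulas by state sets, using model-checking.

Two players build a path of $K$ with consistent labels. Builder first chooses a label containing $\theta$ at the initial state. In each round, Spoiler either chooses the next state, or plays $\mathit{start}_{E\chi}$ for some $E\chi$ in the current label, or plays $\mathit{keep}$. In the last two cases Builder chooses the next state. She always chooses the next label. She wins if the play satisfies all the formulas
$$G(y_{A\chi}\Rightarrow\chi)\qquad\text{and}\qquad G\big((\mathit{start}_{E\chi}\land XG\,\mathit{keep})\Rightarrow\chi\big),$$
where $y_{A\chi}$ says that $A\chi$ is in the label.

Given a sound labeling, Builder wins by walking in it and following a witness path after each *start*. Conversely, the tree of plays of a winning strategy is a soundly labeled $K$-tree.

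Each winning condition has at most $k+2$ occurrences of atoms other than state sets. Take the product of the game with the automata of Lemma 3.4. It has $2^{\mathrm{poly}(|\theta|)}$ positions and polynomially many colors. Latest appearance records turn it into a parity game with the same kind of size bound and polynomially many priorities. Such a game is solvable in exponential time [20]. ∎

This completes the proof of Theorem 3.1. Since EXPTIME $\ne$ 2EXPTIME, the two cases for CTL\* differ unconditionally. A one-state model is flat, while the model with states $p$ and $\neg p$ and all four transitions is not.

## 4 Vacuity and Path Quantifiers

In this section, the model is part of the input, and we restrict where the occurrences may stand.

An occurrence of $\psi$ is *universal* if it is in the scope of no $E$ in the NNF of $\varphi[\psi\leftarrow x]$. It is *existential* if it is in the scope of no $A$. For $\sigma,\tau\in\{\forall,\exists,*\}$, the *fragment* $(\sigma,\tau)$ requires the positive occurrences to be universal, existential or arbitrary according to $\sigma$. It restricts the negative ones in the same way according to $\tau$.

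Vacuous satisfaction has the complexity of model-checking in $(\forall,\forall)$, and also when only one polarity occurs [10, Corollaries 4.12 and 4.4]. The next theorem covers all remaining fragments.

**Theorem 4.1.** *Deciding vacuous satisfaction in the fragment $(\sigma,\tau)$ is*

1. *PSPACE-complete for CTL and EXPSPACE-complete for CTL\*, if exactly one of $\sigma,\tau$ is $\forall$;*
2. *EXPTIME-complete for CTL and 2EXPTIME-complete for CTL\*, if neither is.*

*The upper bounds allow any number of occurrences. The lower bounds need only two.*

*Proof. Membership in part 1.* Negate the formula, and exchange $x$ with $\neg x$ if necessary. We must then decide feasibility of a formula $\theta$ in NNF in which no positive occurrence of $x$ lies under an $A$. The idea is that $x$ needs to be true only along nested witness paths, which can be examined one at a time.

Call a state subformula *active* if $x$ occurs positively in it, and *passive* otherwise. Every $A\chi$ is passive. Let $\Lambda_0(s)$ be the set of state subformulas true at $s$ when $x$ is false everywhere. By monotonicity, in any sound labeling, the passive formulas at a node over $s$ belong to $\Lambda_0(s)$.

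For each $A\chi$, take a nondeterministic Büchi automaton for the label sequences that violate $\chi$. Let $\mathcal N$ be their disjoint union. It has $O(|\theta|)$ states for CTL and $2^{O(|\theta|)}$ states for CTL\*. Whenever a transition reads a label $\lambda$, let it also read every label whose passive formulas lie in $\lambda$. This preserves the languages, since each $\chi$ is monotone in its atoms and they are passive.

For a set $Q$ of states of $\mathcal N$, let $\mathrm{next}(Q,\lambda)$ be the set of states reached on $\lambda$ from $Q$ or from an initial state for some $A\chi\in\lambda$. Call $Q$ *safe* at a node of a labeled tree if no path from that node is accepted from a state in $Q$.

A triple $(s,\lambda,Q)$ is *good* if the following hold, where $Q_1=\mathrm{next}(Q,\lambda)$.

1. The label $\lambda$ is consistent at $s$.
2. Under $\Lambda_0$, the set $Q_1$ is safe at every successor of $s$.
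3. For each passive $E\chi\in\lambda$, there is a path $s\,s_1s_2\cdots$ with $\lambda\,\Lambda_0(s_1)\Lambda_0(s_2)\cdots\models\chi$.
4. For each active $E\chi\in\lambda$, there are good triples $(s_i,\lambda_i,Q_i)$, for $i\ge1$, such that:
   - $s\,s_1s_2\cdots$ is a path, and $\lambda\lambda_1\lambda_2\cdots\models\chi$;
   - $Q_{i+1}=\mathrm{next}(Q_i,\lambda_i)$;
   - the active formulas in $\lambda_i$ are proper subformulas of $E\chi$;
   - no suffix $\lambda_i\lambda_{i+1}\cdots$ is accepted from $Q_i$.

This is a recursion on the size of the largest active formula in the label. We claim that $\theta$ is feasible iff $(s_0,\lambda,\emptyset)$ is good for some $\lambda\ni\theta$, where $s_0$ is the initial state.

Take a sound labeling $\Lambda$, a node $u$ over $s$, and a set $Q$ that is safe at $u$. Restrict $\Lambda(u)$ to any subformula-closed set containing all passive formulas, and call the result $\lambda$. We show by induction that $(s,\lambda,Q)$ is good.

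Condition 1 is clear. The set $Q_1$ is safe at every child of $u$. Every path of $K$ lifts to the tree, and an accepting run on its $\Lambda_0$-labels is also a run on the labels of the lift. This gives condition 2. Projecting a witness path gives condition 3, by monotonicity. For condition 4, follow a witness path, and restrict its labels to passive formulas and proper subformulas of $E\chi$.

Conversely, expand a good triple into a tree. For each successor of $s$, attach the unwinding of $K$ from it, labeled by $\Lambda_0$. For each active $E\chi$, attach the path from condition 4, and expand its nodes in the same way. The result is a $K$-tree in which every $E$-formula has a witness.

Each switch to a new witness path lowers the recursion measure. So every infinite path eventually stays in a $\Lambda_0$-copy or on one witness path. Inside the copies, the labeling is sound. A violation of an $A$-formula elsewhere would give an accepting run of $\mathcal N$ through the recorded sets $Q$, contradicting condition 2 or 4. This proves the claim.

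Conditions 2 and 3 are Büchi emptiness tests, and $\Lambda_0$ is computed by model-checking. The sequences that violate the last item of condition 4 are accepted by $\mathcal N$ extended with one waiting state. A Büchi automaton with $r$ states has a complement whose states take $O(r\log r)$ bits and whose transitions can be computed on the fly [13].

Condition 4 is therefore an emptiness test for a product automaton, with a recursive test of goodness on each transition. The states of the product have length polynomial in $|K|$, $|\theta|$ and the number of automaton states. The recursion depth is at most $|\theta|$. Savitch's algorithm gives polynomial space for CTL and exponential space for CTL\*.

*Hardness in part 1, for CTL.* We use Lemma 2.2(b), with $T=\{1,\dots,r\}$. The model has states $(t,j)\in T^2$ and a sink that is a successor of every state. Its other edges are $(t,j)\to(t,j+1)$, and $(t,r)\to(t',1)$ for $(t,t')\in H$. It starts at $(t_1,1)$, where $t_1$ is the given tile. Let
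$$S_1=\{(t,t):t\in T\},\qquad S_2=\{(t',t):(t,t')\notin V\},$$
$$\theta=EG(\neg\mathit{sink}\land x)\land AG\big(S_1\Rightarrow AX^{nr}(S_2\Rightarrow\neg x)\big).$$
A path that avoids the sink spells a sequence respecting $H$. The sequence violates $V$ iff the path visits $S_2$ exactly $nr$ steps after $S_1$. So in any $K$-tree satisfying $\theta$, the witness for $EG$ spells a valid sequence. Conversely, given a valid sequence, make $x$ true exactly on its path in $T(K)$.

*Hardness in part 1, for CTL\*.* An LTL formula $\xi$ is *live* if every finite word has an extension that satisfies it. Deciding this is EXPSPACE-complete [7]. With the encoding of Proposition 3.3, put
$$\theta=E(\mathit{reg}\land Fx)\land A(\neg\mathit{reg}\lor\neg\hat\xi\lor G\neg x).$$
If $\theta$ holds, an $x$-node on the witness path ends a prefix that has no regular extension satisfying $\hat\xi$. Conversely, given such a prefix, make $x$ true only at its end in $T(K)$. Thus $\theta$ is feasible iff $\xi$ is not live.

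*Part 2.* Membership is known, and Proposition 3.3 gives hardness for CTL\*. For CTL, we need a hard formula $\theta$ without $E$.

Take a tile game with $T=\{1,\dots,r\}$, where $r\ge2$. Put $M=2r+1$ and $J=(n+1)M$. The model starts at $o$, and for $\gamma=0,1$ it has the cycle
$$o\to z_{\gamma,1}\to\dots\to z_{\gamma,r}\to y_1\to\dots\to y_r\to o.$$
From each $y_{t'}$ there is also a *side* path of length $J$ that ends in a sink. Let $C_0,C_1,C_n$ be equality, $H$ and $V$, respectively. For each $j\in\{0,1,n\}$ and each $t$ with $(t,t')\notin C_j$, *flag* the state of this side path at distance $J-(jM+r+t'-t)$ from $y_{t'}$.

Let $Y$ and $Z$ be the sets of $y$-states and $z$-states. Put $Z_1=\{z_{0,1},z_{1,1}\}$ and $Z'=\{z_{\gamma,t}:t\in T_\gamma\}$. Let $\theta$ be the conjunction of
$$AG\big(Z_1\Rightarrow A[Z\ U\ (Z'\land AX^J\neg x)]\big),$$
$$AG\Big(y_1\Rightarrow A\big[Y\ U\ \big(\mathit{side}\lor(Y\land AX(\mathit{side}\Rightarrow AG(\mathit{flag}\Rightarrow x)))\big)\big]\Big).$$

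In each lap, the path chooses $\gamma$. The first until then selects a tile $t\in T_\gamma$, and the second selects a tile $t'$. The distance from $z_{\gamma,t}$ to the state $y_{t'}$ that comes $j$ laps later is $jM+r+t'-t$. Given $t'$, this distance determines $j$ and $t$. So two selections make opposite demands on some node exactly when $j\in\{0,1,n\}$ and $(t,t')\notin C_j$.

Hence a winning strategy for Builder yields a labeling of $T(K)$ satisfying $\theta$, by selecting her tile twice in each lap. Conversely, in a $K$-tree satisfying $\theta$, the two selections agree in each lap and form a valid sequence. Builder wins by following them.

In all three reductions, $\theta$ is false when $x$ is false everywhere. ∎

Negating $\varphi$ exchanges satisfaction with failure, and universal with existential occurrences. This gives the classification for vacuity itself.

**Corollary 4.2.** *In the fragments $(\forall,\exists)$ and $(\exists,\forall)$, deciding vacuity is PSPACE-complete for CTL and EXPSPACE-complete for CTL\*. In the other seven fragments it is EXPTIME-complete and 2EXPTIME-complete, respectively. All lower bounds hold with two occurrences.*

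## 5 Related Work

**Vacuity.** The algorithms of [2, 14] handle a single occurrence. Armoni et al. [1] handle vacuous satisfaction of LTL formulas with mixed polarity. Our starting point is [10], which supplies the definition, the general upper bounds, and the tractable monotone and universal cases.

**Restricted satisfiability.** Hardness of CTL and CTL\* with one variable is proved in [10] and by Rybakov and Shkatov [19]. Lück [16] classifies CTL satisfiability by operators and temporal depth. These results do not bound the number of variable occurrences. We know of no earlier EXPTIME lower bound with a constant number of them.

**Propositional quantification.** Kupferman [11] and Laroussinie and Markey [15] determine the complexity of quantified CTL and CTL\* under the tree semantics, and [15] includes lower bounds for fixed models. Godefroid and Piterman [9] prove that generalized model-checking of LTL is 2EXPTIME-complete. Proposition 3.3 rests on the same connection with realizability. What it adds is the restriction to two occurrences on an arbitrary non-flat model.

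**Modular verification and flat models.** Kupferman and Vardi [12] obtain PSPACE and EXPSPACE bounds for modular model-checking of universal CTL and CTL\*. Their problem also sets existential witnesses against universal obligations, and our recursion is in the same spirit. Theorem 4.1 additionally keeps the structure bisimilar to the model and allows arbitrary quantifiers above one polarity. Its EXPSPACE lower bound is a direct application of [7]. The use of stuttering on flat structures follows [6].

## 6 Conclusion

We have determined the complexity of bisimulation vacuity for every fixed model and every bound $k\ge2$ on the number of occurrences. For CTL, the second occurrence already brings the full complexity of the problem. For CTL\*, it does so exactly on non-flat models. Requiring one polarity to be universal lowers vacuous satisfaction to PSPACE and EXPSPACE, respectively, and these bounds are tight.

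The CTL lower bounds in Theorem 4.1 use models built from the instance. We have not classified those quantifier fragments separately for each fixed model.
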